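\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}

\newcommand{\Rspace}{\mathbb{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Del}[2]{\mathrm{Del}_{#1}(#2)}
\newcommand{\In}[1]{\mathrm{In}(#1)}
\newcommand{\Vector}[1]{\mathrm{Vector}(#1)}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{Delaunay Triangulations of Every Order Optimize Angles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{05B45, 52C20, 68R05}
\keywords{Higher order Delaunay triangulations, hypertriangulations, angle vectors, local angle property}

\begin{abstract}
Edelsbrunner, Garber, and Saghafian carried two classic properties of the Delaunay triangulation of a generic planar set from order $1$ to order $2$. This paper carries both to every order $k$:
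(1)~among all sequences of $k$ hypertriangulations obtained by aging a complete triangulation, the Delaunay triangulations of orders $1$ to $k$ lexicographically maximize the sorted angle vector, with equality only for sequences that use the same triangles;
(2)~a level-$k$ hypertriangulation has the local angle property iff it is the order-$k$ Delaunay triangulation of a subset that contains all $k$-sets.
The first result contains the angle theorems of Sibson, of Eppstein, and of the above authors. The second implies their Local Angle Conjecture.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:1}

The subject of this paper is the behavior of angles in Delaunay triangulations of higher order. For order $1$, there are two classic results. In 1934, Delaunay \cite{Del34} showed that a complete triangulation of a generic set in $\Rspace^2$ has empty circumcircles as soon as the two angles opposite each interior edge add up to less than $\pi$. In 1978, Sibson \cite{Sib78} used the flips of Lawson \cite{Law77} to show that this triangulation lexicographically maximizes the \emph{sorted angle vector}, which lists the angles of all triangles in non-decreasing order.

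The \emph{order-$k$ Delaunay triangulation} is dual to the order-$k$ Voronoi tessellation \cite{Aur90,Lee82}. Its natural competitors are the \emph{level-$k$ hypertriangulations} \cite{EGGHS26,OlSa19}, and an operation called \emph{aging} leads from one level to the next. In 1992, Eppstein \cite{Epp92} proved that for $n$ points in convex position, the order-$(n-1)$ Delaunay triangulation lexicographically \emph{minimizes} the sorted angle vector. More recently, Edelsbrunner, Garber, and Saghafian \cite{EGS25} proved that the order-$2$ Delaunay triangulation maximizes it among the complete level-$2$ hypertriangulations. They observed that the literal extension to order $3$ is false, and asked in which sense higher orders optimize angles. They also defined a \emph{local angle property} on every level and conjectured that the order-$k$ Delaunay triangulation is the unique hypertriangulation with the most triangles among those that have it. They confirmed this for maximal level-$2$ hypertriangulations, and on level $3$ for points in convex position. We know of no further cases in the literature.

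\smallskip
The triangles of a level-$2$ hypertriangulation are copies of the triangles created on levels $1$ and $2$. This suggests collecting the triangles created on levels $1$ to $k$. In the Delaunay case, these are the triangles with fewer than $k$ points inside their circumcircles. For every finite generic set and every $k$, we prove:
\begin{itemize}
\item[I:] these triangles lexicographically maximize the sorted angle vector among the collections obtained by aging complete triangulations, and no other such collection has the same vector;
\item[II:] the level-$k$ hypertriangulations with the local angle property are the order-$k$ Delaunay triangulations of the subsets that contain all $k$-sets, and each omitted point costs exactly $4k-2$ triangles.
\end{itemize}
Property I is Sibson's theorem for $k=1$, a strict version of the main theorem of \cite{EGS25} for $k=2$, and Eppstein's theorem for $k=n-3$ and points in convex position. Property II settles the conjecture.

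As in \cite{EGS25}, the proof of I considers the smallest angle at which two collections differ. It replaces the case analysis by an induction which shows that agreement on the thin triangles forces the competitor to share certain vertices with the Delaunay triangulation of order $k+1$. The proof of II follows the power of a point from triangle to triangle, as in the usual proof of Delaunay's lemma.

\smallskip
Section~\ref{sec:2} recalls the definitions, and Section~\ref{sec:3} describes the structure of repeatedly aged triangulations. Section~\ref{sec:4} proves Property~I in Theorem~\ref{thm:angles}, and Section~\ref{sec:5} proves Property~II in Theorem~\ref{thm:lap} and Corollary~\ref{cor:conjecture}. Section~\ref{sec:6} lists what remains open.

\section{Background}
\label{sec:2}

Throughout, $A \subseteq \Rspace^2$ is a set of $n \geq 3$ points that is \emph{generic}: no three lie on a line and no four on a circle. We write $I+a$ and $I-a$ for adding a point to a set and removing it. For a triangle $t$ spanned by $A$, we write $\In{t}$ for the points of $A$ strictly inside its circumcircle. Whenever two points $b,c \in A$ are singled out, we draw their line horizontal and write $U$ and $L$ for the points of $A$ above and below it.

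\subsection{Hypertriangulations and Aging}

We represent a subset $I \subseteq A$ by the sum of its points, call $I$ the \emph{label} of this sum, and write $A^{(k)}$ for the sums of $k$ distinct points. The averages used in \cite{EGS25} differ only by a scale factor.

\begin{definition}[Hypertriangulations]
For $1 \leq k \leq n-1$, a \emph{level-$k$ hypertriangulation} of $A$ is a triangulation of $\conv A^{(k)}$ whose vertices are labeled points of $A^{(k)}$, such that the labels at the two ends of each edge share $k-1$ points.
\end{definition}

There are two kinds of triangles. The \emph{white} triangle $(Y;abc)$ has vertices $Y+a$, $Y+b$, $Y+c$ and is a translate of $abc$. The \emph{black} triangle $(Y;abc)$ has vertices $Y+a+b$, $Y+a+c$, $Y+b+c$ and is a centrally reflected copy of $abc$. In both cases, we call $abc$ the \emph{base} and $Y$ the \emph{core}. The \emph{aging function} maps the white triangle $(Y;abc)$ to the black triangle $(Y;abc)$, which is one level higher. We write $P_{k+1} = F(P_k)$ if it maps the white triangles of $P_k$ bijectively to the black triangles of $P_{k+1}$.

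\begin{lemma}[Sides of an Edge]
\label{lem:sides}
Let $e$ be an edge of a hypertriangulation with endpoints $S+b$ and $S+c$. A triangle incident to $e$ from above is either white, $(S;bcx)$ with $x \in U \setminus S$, or black, $(S-y;bcy)$ with $y \in L \cap S$. There is no such triangle iff $S=U$. Moreover, $U+b$ and $U+c$ are connected in every hypertriangulation of their level. The same holds with above and below exchanged.
\end{lemma}
\begin{proof}
The third vertex is $S+x$ or $S-y+b+c$, and it lies above $e$ iff $x \in U$ or $y \in L$, respectively. No triangle lies above $e$ iff $S+b$ and $S+c$ are highest sums on their level, which means $S=U$. These two sums are the only highest ones, so they span a side of the convex hull.
\end{proof}

\subsection{Delaunay Triangulations and the Local Angle Property}

The \emph{order-$k$ Delaunay triangulation}, $\Del{k}{A}$, consists of the white triangles $(\In{t};t)$ with $\#\In{t} = k-1$ and the black triangles $(\In{t};t)$ with $\#\In{t} = k-2$.

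\begin{definition}[Local Angle Property \cite{EGS25}]
A hypertriangulation has the \emph{local angle property} if the two angles opposite each interior edge satisfy the following:
\begin{itemize}
\item \textsc{(ww)} if both are in white triangles, their sum is at most $\pi$;
\item \textsc{(bb)} if both are in black triangles, their sum is at least $\pi$;
\item \textsc{(bw)} otherwise, the angle in the black triangle is the larger one.
\end{itemize}
\end{definition}

By genericity, the sums cannot be equal to $\pi$. We use two published results. The first is in \cite[Section~3]{EGS25}. The second is Lee's count of the regions in the order-$k$ Voronoi tessellation \cite{Lee82}.

\begin{proposition}[Order-$k$ Delaunay Triangulations]
\label{prop:known}
Let $1 \leq k \leq n-1$, and let $h_i$ be the number of vertices of $\conv A^{(i)}$.
\begin{enumerate}
\item $\Del{k}{A}$ is a level-$k$ hypertriangulation with the local angle property, and $\Del{k+1}{A} = F(\Del{k}{A})$ if $k \leq n-2$.
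\item $\Del{k}{A}$ has $(2k-1)n - (k^2-1) - \sum_{i=1}^{k-1} h_i$ vertices.
\end{enumerate}
\end{proposition}

\section{Towers of Hypertriangulations}
\label{sec:3}

In this section, we introduce the competitors in Property I. A triangulation of $A$ is \emph{complete} if every point of $A$ is a vertex.

\begin{definition}[Towers]
A \emph{tower} of height $k$ is a sequence $P_1, \ldots, P_k$ of hypertriangulations of $A$ in which $P_1$ is a complete triangulation and $P_{j+1} = F(P_j)$ for $1 \leq j < k$. It is \emph{full} if $k=n-1$.
\end{definition}

The second terms of towers are exactly the complete level-$2$ hypertriangulations of \cite{EGS25}. The Delaunay triangulations of all orders form a full tower, the \emph{Delaunay tower}.

The facts in this section are essentially known in other languages. Towers appear as centroid triangulations in the work of Liu and Snoeyink \cite{LiSn07}. Schmitt \cite{Sch21} proved that their construction can always be continued, using the convex pseudo-circles of \cite{CFSS15}. Full towers are the slices of fine zonotopal tilings \cite{Gal18,OlSa19}, for which Lemma~\ref{lem:separation} is part of a theorem of Galashin and Postnikov \cite{GaPo17}. We give direct proofs so that no translation is needed.

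\subsection{Walks and Separation}

In this subsection, we fix a full tower.

\begin{lemma}[Walks]
\label{lem:walks}
Every triangle $t$ spanned by $A$ is the base of exactly one white triangle in the tower; write $Y(t)$ for its core. For any two points $b,c$, there is a sequence $L = S_0, S_1, \ldots, S_{n-2} = U$ such that each step adds a point of $U$ or removes a point of $L$, and if step $i$ adds or removes $x$, then $Y(bcx) = S_{i-1} \cap S_i$.
\end{lemma}
\begin{proof}
Call $S$ a \emph{state} if $S+b$ and $S+c$ span an edge in the tower. We use Lemma~\ref{lem:sides}. If the triangle above this edge is white, $(S;bcx)$, then its aged copy lies below the edge of the state $S+x$. If it is black, $(S-y;bcy)$, then it is aged from a white triangle that lies below the edge of the state $S-y$. Thus every state other than $U$ has a unique successor. Symmetrically, every state other than $L$ has a unique predecessor, and the two maps are inverse to each other. Points of $U$ are only added and points of $L$ are only removed, so there are no cycles. Hence the states form a single path from $L$ to $U$, which moves each point of $A - b - c$ exactly once. Its steps correspond to the white triangles whose bases contain $b$ and $c$.
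\end{proof}

We call this sequence the \emph{walk} of $bc$, and say that points \emph{enter} and \emph{leave}. For $x,x' \in U$, we have $x' \in Y(bcx)$ iff $x'$ enters before $x$. For $x \in U$ and $y \in L$, each of $x \in Y(bcy)$ and $y \in Y(bcx)$ says that $x$ enters before $y$ leaves. In the Delaunay tower, $Y(t) = \In{t}$, and the \emph{Delaunay walk} lists the points inside a circle through $b$ and $c$ as its center moves upward.

Let $\V$ be the family of the sets $Y(t) \cup s$, with $s$ any subset of the vertices of $t$. It contains all singletons because $P_1$ is complete. It also contains $S$, $S+b$, $S+c$, and $S+b+c$ for every state $S$ of the walk of $bc$.

\begin{lemma}[Separation]
\label{lem:separation}
If $I,J \in \V$, then $\conv(I \setminus J) \cap \conv(J \setminus I) = \emptyset$. In particular, $\conv I$ contains no point of $A \setminus I$.
\end{lemma}
\begin{proof}
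For $B \subseteq A$ with $\#B \geq 3$, define $\V(B)$ like $\V$, using the triangles $t$ spanned by $B$ and the sets $Y(t) \cap B$. These sets again come from walks, obtained by intersecting all states with $B$.

We claim that $I \in \V(B)$ implies $I \setminus \{x\} \in \V(B-x)$ if $\#B \geq 4$. This is clear if $I$ comes from a triangle without $x$. If it comes from $bcx$, then $I \setminus \{x\}$ is a state of the walk of $bc$ in $B-x$ together with a subset of $\{b,c\}$, so it belongs to $\V(B-x)$.

Suppose now that the two convex hulls intersect. Then there are four points, $Q$, whose Radon partition $Q = C \cup C'$ satisfies $C \subseteq I \setminus J$ and $C' \subseteq J \setminus I$. By the claim, $C$ and $C'$ both belong to $\V(Q)$. For $v \in Q$, the triangle $Q-v$ contributes exactly one of them: the part that contains $v$ if $v \in Y(Q-v)$, and the other part otherwise.

Compare two points $v,w \in Q$. If they are in the same part, they lie on opposite sides of the line through the other two points, so both or neither of $v \in Y(Q-v)$ and $w \in Y(Q-w)$ hold. If they are in different parts, they lie on the same side, so exactly one holds. Either way, $Q-v$ and $Q-w$ contribute the same part. So only one of $C, C'$ belongs to $\V(Q)$, a contradiction. For the last statement, let $J$ be a singleton.
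\end{proof}

\begin{lemma}[Covering]
\label{lem:covering}
Let $B \subseteq A$ with $\#B \geq 3$. The triangles $t$ spanned by $B$ with $Y(t) \cap B = \emptyset$ cover $\conv B$, and they contain no points of $B$ other than their vertices.
\end{lemma}
\begin{proof}
For $b,c \in B$, intersect the walk of $bc$ with $B$. The triangles in question with side $bc$ correspond to the steps out of the empty set if they lie above $bc$, and to the steps into it if they lie below. Their numbers are thus equal, unless $bc$ is a side of $\conv B$, in which case there is one more on the inner side. So the sum of the counterclockwise oriented triangles has the same boundary as $\conv B$, and they cover $\conv B$. The second statement is Lemma~\ref{lem:separation} for $Y(t) \cup t$.
\end{proof}

\subsection{Extending a Tower}

We show next that it suffices to study full towers.

\begin{lemma}[Extension]
\label{lem:extension}
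Every tower is the beginning of a full tower, which has on each level as many white triangles as the Delaunay tower.
\end{lemma}
\begin{proof}
We prove the following statement by downward induction on $j$.
\begin{quote}
Let $P_1, \ldots, P_{n-1}$ be a full tower, and let $P_j'$ be a level-$j$ hypertriangulation that has the same black triangles as $P_j$ and is complete if $j=1$. Then $P_1, \ldots, P_{j-1}, P_j'$ begins a full tower with the same number of white triangles on each level as the given one.
\end{quote}
The lemma follows by starting with the Delaunay tower and applying the statement for $j=1,2,\ldots,k$. For $j=n-1$ there are no white triangles and nothing to prove.

\smallskip\noindent
\textsc{Reduction to a flip.}
A \emph{white region} is a maximal union of white triangles connected through edges. Its triangles share a core, $Y$, which can be read off any boundary edge. So $P_j$ and $P_j'$ have the same white regions with the same cores, and we view each region as triangulated with vertices in $A \setminus Y$.

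We claim that both use the same vertices. This is clear for $j=1$, so let $j \geq 2$ and $y \in Y$. By Lemma~\ref{lem:separation}, the triangles of $P_j$ have no points of $A \setminus Y$ inside, so $P_j'$ has no additional vertex. Furthermore, $P_j$ has no vertex $v$ in the interior of the region. Otherwise, the half-line from $y$ through $v$ leaves the star of $v$ beyond $v$, through some edge $uw$. Then $v \in \conv(Y+u+w)$, which contradicts Lemma~\ref{lem:separation}. This proves the claim.

Two triangulations of a polygonal region with the same vertices are connected by flips of diagonals, since Lawson's algorithm turns both into the constrained Delaunay triangulation \cite[Section~2.10]{CDS12}. So we may assume that $P_j'$ is obtained by replacing the white triangles $(Y;uvp)$, $(Y;uvq)$ by $(Y;pqu)$, $(Y;pqv)$, where $upvq$ is a convex quadrangle.

\smallskip\noindent
\textsc{Preparing level $j+1$.}
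Put $J = Y+u+v$. We show that $J-y \notin \V$ for all $y \in Y$. Say $y$ and $p$ lie on opposite sides of the line through $u$ and $v$. If the segment $yp$ crosses $uv$, then $J-y$ and $Y+p$ are not separated. If it passes beyond $u$, then $u \in \conv(Y+p+v)$, which is impossible, and similarly for $v$.

Consequently, the only black triangles of $P_{j+1}$ at the vertex $J$ are $(Y;uvp)$ and $(Y;uvq)$. One of the two gaps between them is filled by white triangles with core $Y+u$, whose bases form a fan in the angle $\measuredangle pvq$. The triangle $pvq$ has no points of $A \setminus Y$ inside, so the fan contains it. We retriangulate the fan so that it uses $(Y+u;pqv)$, and likewise the other fan so that it uses $(Y+v;pqu)$. By induction, this modified level $j+1$ is part of a full tower with the same first $j$ levels and the same numbers of white triangles.

\smallskip\noindent
\textsc{The flip.}
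In this tower, replace the four white triangles
\[
(Y;uvp), \quad (Y;uvq), \quad (Y+u;pqv), \quad (Y+v;pqu)
\]
and their aged copies by the four white triangles
\[
(Y;pqu), \quad (Y;pqv), \quad (Y+p;uvq), \quad (Y+q;uvp)
\]
and their aged copies. On levels $j$ and $j+2$, this exchanges the diagonals of a convex quadrangle. On level $j+1$, it exchanges two triangulations of the parallelogram with vertices $Y+u+p$, $Y+v+p$, $Y+v+q$, $Y+u+q$, with interior vertex $J$ before and $Y+p+q$ after. The result is the required full tower.
\end{proof}

\section{Optimality of the Sorted Angle Vector}
\label{sec:4}

In this section, we prove Property I. We first set up an induction on the angle, then prove the lemmas needed in each step, and finally assemble the proof.

\subsection{Towers and Angle Vectors}

Fix a tower $P_1, \ldots, P_k$, extend it to a full tower, and use $Y(t)$ and $\V$ as in Section~\ref{sec:3}. We compare
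\[
T = \{ t \mid \# Y(t) < k \} \qquad \text{and} \qquad D = \{ t \mid \# \In{t} < k \} .
\]
These are the bases of the triangles in $P_1, \ldots, P_k$ and in $\Del{1}{A}, \ldots, \Del{k}{A}$. For $k \leq 2$, the set $T$ has exactly one member for each triangle of $P_k$. By Lemma~\ref{lem:extension}, $\#T = \#D$, so the sorted angle vectors, $\Vector{T}$ and $\Vector{D}$, have the same length. We write $\prec$ for their lexicographic order.

Call $\alpha$ \emph{admissible} if every triangle with an angle smaller than $\alpha$ belongs to both or to neither of $T$ and $D$. The induction carries the following statement.
\begin{quote}
$H(\alpha)$: if $\measuredangle bac = \alpha$ and $\#\In{abc} = k-1$, then $\In{abc}+a+b$ and $\In{abc}+a+c$ belong to $\V$.
\end{quote}

\subsection{Barriers}

In this subsection, we assume that $\alpha$ is admissible and that $H(\beta)$ holds for all $\beta < \alpha$. We also fix two points, $b$ and $c$. A \emph{barrier} is a set $S \in \V$ that contains neither $b$ nor $c$ and whose convex hull meets the segment $bc$. Points $x \in U$ and $y \in L$ are \emph{linked} if some barrier contains both.

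\begin{lemma}[Linked Points]
\label{lem:linked}
Let $x \in U$ and $y \in L$ be linked. Then
\begin{enumerate}
\item the segment $xy$ crosses the segment $bc$;
\item every set in $\V$ that contains $b$ and $c$ contains $x$ or $y$;
\item $S(x,y) = Y(bxy)+x+y$ is a barrier.
\end{enumerate}
Moreover, every state of the walk of $bc$ that meets both $U$ and $L$ is a barrier.
\end{lemma}
\begin{proof}
We use Lemma~\ref{lem:separation}. The convex hull of a barrier contains neither $b$ nor $c$, so it meets their line only between them. This gives (1), and (2) follows by separation from the barrier. Applying (2) to $Y(bxy)+b$ shows $c \notin Y(bxy)$, which gives (3). Finally, let a state $S$ contain $x \in U$ and $y \in L$. If $xy$ passes beyond $c$, then $c \in \conv(S+b)$, which is impossible. Similarly, it does not pass beyond $b$.
\end{proof}

For the next two lemmas, fix $x \in U$ with $\measuredangle bxc \leq \alpha$. Call a point $y$ linked to $x$ \emph{light} if $bxy \in T$ and \emph{heavy} otherwise. Since $\measuredangle bxy < \measuredangle bxc \leq \alpha$, we have $bxy \in D$ for every light $y$. We use this to construct disks whose points form sets in $\V$.

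\begin{lemma}[Enclosing Disks]
\label{lem:disks}
There are a linear order $<$ on the light points and sets $Z_y \subseteq A-b-y$, one for each light point $y$, such that
\begin{enumerate}
\item $\#Z_y \leq k$ and $Z_y+b \in \V$;
\item $y' \in Z_y$ whenever $y < y'$;
\item $c \in Z_y$ whenever $y \leq y_0$ for a light point $y_0$ with $c \in \In{bxy_0}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $b$ at the origin and $c$ on the positive horizontal axis. Then $x$ has polar angle $\xi \in (0,\pi)$, and a light point $y$ has polar angle $\eta_y \in (\xi-\pi,0)$. Write $p^* = p/\|p\|^2$ and $g_\varphi(p) = \langle p^*, (\cos\varphi,\sin\varphi) \rangle$, and set
\[
Z_y(\varphi) = \{ p \in A-b-y \mid g_\varphi(p) \geq g_\varphi(y) \}, \qquad \eta_y - \tfrac{\pi}{2} < \varphi \leq \eta_y + \tfrac{\pi}{2}.
\]
These are the points in the closed disk that has $b$ and $y$ on its boundary and its center in direction $\varphi$. As $\varphi$ grows, the disk moves toward the side of $by$ that contains $x$, and at the final value it is the half-plane on this side. We have $g_\varphi(y) > 0$, except at the final value, where $g_\varphi(y) = 0$.

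The point $x$ enters the disk at some $\varphi_y > \xi - \frac{\pi}{2}$ and stays inside. Since $bxy \in D$, we have $\#Z_y(\varphi_y) \leq k$. Let $\psi_y$ be the first $\varphi \geq \varphi_y$ with $\#Z_y(\varphi) = k$, or the final value if there is none. Define $Z_y = Z_y(\psi_y)$, and order the light points by increasing $\psi_y$, breaking ties arbitrarily.

(1) In the case of the half-plane, $Z_y$ is the last state of the walk of $by$, so $Z_y + b \in \V$. Otherwise, some point $x'$ enters at $\psi_y$, and $Z_y = \In{bx'y}+x'$. Since $x$ is in this disk, $\beta = \measuredangle bx'y \leq \measuredangle bxy < \alpha$, and $H(\beta)$ gives $Z_y+b \in \V$.

(2) Write $g = g_{\psi_y}$. If $\psi_y \leq \varphi_{y'}$, then $x$ is not yet in the interior of the disk of $y'$, so $g(y') \geq g(x) \geq g(y)$. Otherwise, $\varphi_{y'} < \psi_y \leq \psi_{y'}$, so $g(y') \geq 0$ and $\#Z_{y'}(\psi_y) \leq k$. If $g(y) > g(y')$, then $g(y) > 0$ and hence $\#Z_y = k$. But then $Z_{y'}(\psi_y)$ contains the $k+1$ points of $Z_y+y$, a contradiction. So $g(y') \geq g(y)$ in both cases.

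(3) Since $xy_0$ crosses $bc$, we have $c^* = \lambda x^* + \mu y_0^*$ with $\lambda,\mu > 0$. At $\varphi = \varphi_{y_0}$ we have $g_\varphi(c) > g_\varphi(x) = g_\varphi(y_0) > 0$, so $\lambda+\mu > 1$. At $\psi_y$, both $g(x)$ and $g(y_0)$ are at least $g(y) \geq 0$, the latter by (2). Hence $g(c) \geq g(y)$.
\end{proof}

\begin{lemma}[Barriers with a Light Point]
\label{lem:light}
Let $y_0$ be light, with $c \in \In{bxy_0}$. Then every barrier that contains $x$ and $y_0$ has at most $k$ points.
\end{lemma}
\begin{proof}
For a light point $y \leq y_0$, the set $Z_y+b \in \V$ contains $b$ and $c$. So Lemma~\ref{lem:linked}~(2) implies:
\begin{equation}
\label{eq:cover}
\text{if } Z_y \text{ misses a point of } S \cap L \text{ for a barrier } S, \text{ then } S \cap U \subseteq Z_y .
\end{equation}

\noindent
\emph{Claim:} for every light $y \leq y_0$, the set $Z_y$ contains all heavy points.

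\smallskip
All points linked to $x$ lie on the same side of the line through $b$ and $x$ as $c$. Order them by when they enter in the walk of $bx$, taking this side as the upper one. Suppose the claim fails, and let $w$ be the first heavy point that is missed by some $Z_y$ with $y \leq y_0$. Since $w$ is heavy, the barrier $S' = S(x,w)$ has at least $k+2$ points. The points of $S' \cap L$ other than $w$ are linked to $x$ and enter before $w$.

Let $y'$ be the $<$-smallest among $y$ and the light points of $S' \cap L$, so $y' \leq y_0$. The set $Z_{y'}$ contains all light points of $S'$ except possibly $y'$, by Lemma~\ref{lem:disks}~(2). It contains all heavy points of $S'$ except possibly $w$, by the choice of $w$. It misses a point of $S' \cap L$, namely $y'$ if $y' \in S'$, and $w$ if $y' = y$. So it contains $S' \cap U$ by \eqref{eq:cover}. It also contains $c \notin S'$. Hence $\#Z_{y'} \geq (k+2)-2+1 > k$. This contradiction proves the claim.

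\smallskip
Let now $S$ be a barrier that contains $x$ and $y_0$, and let $y$ be the $<$-smallest light point in $S$. Then $Z_y$ contains $(S \cap L) - y$ by the claim and Lemma~\ref{lem:disks}~(2), it contains $S \cap U$ by \eqref{eq:cover}, and it contains $c$. Therefore $\#S \leq \#Z_y \leq k$.
\end{proof}

The next lemma is the only consequence of the previous two that we need.

\begin{lemma}[Barriers Across a Circle]
\label{lem:across}
Let $x_0 \in U$ with $\measuredangle bx_0c \leq \alpha$ and $bx_0c \in D$, and put $B = A \setminus \In{bx_0c}$. Every barrier that meets both $B \cap U$ and $B \cap L$ has at most $k$ points.
\end{lemma}
\begin{proof}
A \emph{pair} in this proof is a linked pair $(x,y)$ with $x \in B \cap U$ and $y \in B \cap L$. It is \emph{big} if it lies in a barrier with more than $k$ points. For every pair, $\measuredangle bxc \leq \measuredangle bx_0c \leq \alpha$ and $\measuredangle byc < \pi - \measuredangle bx_0c$. So the angles of the convex quadrangle $bxcy$ at $x$ and $y$ add up to less than $\pi$, and $c \in \In{bxy}$. By Lemma~\ref{lem:light}:
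\begin{equation}
\label{eq:big}
\text{if } (x,y) \text{ is big, then } bxy \notin T, \text{ so all pairs in } S(x,y) \text{ are big.}
\end{equation}

Suppose there is a big pair, $(x,y)$. By Lemma~\ref{lem:covering}, some triangle $t$ spanned by $B$ with $Y(t) \cap B = \emptyset$ contains an initial piece of the segment from $b$ to $c$, and $b$ is a vertex of $t$. The point $c$ is not a vertex, else $Y(t)+b+c$ would contradict Lemma~\ref{lem:linked}~(2). So $t = bx_1y_1$, with $x_1 \in U$, $y_1 \in L$, and $x_1y_1$ crossing $bc$. Then $Y(t)+x_1+y_1$ is a barrier, and $(x_1,y_1)$ is a pair. Since $Y(t) \subseteq \In{bx_0c}$, we have $t \in T$, so this pair is not big, by \eqref{eq:big}. We derive a contradiction in each of two cases.

\smallskip\noindent
\textsc{Case 1:} $S(x,y)$ contains neither $x_1$ nor $y_1$.
Then $S(x_1,y_1)$, which meets $B$ only in $x_1$ and $y_1$, contains neither $x$ nor $y$. Of the segments $xy$ and $x_1y_1$, take one that crosses $bc$ no farther from $b$ than the other. It meets the triangle spanned by $b$ and the other segment. So either $S(x,y)$ and $S(x_1,y_1)+b$, or $S(x_1,y_1)$ and $S(x,y)+b$, violate Lemma~\ref{lem:separation}.

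\smallskip\noindent
\textsc{Case 2:} $S(x,y)$ contains $x_1$ or $y_1$.
Assume it contains $x_1$. By \eqref{eq:big}, $(x_1,y)$ is big, so $y \neq y_1$. The points $y$ and $y_1$ lie on the same side of $bx_1$, and $y \notin Y(bx_1y_1)$, so $y_1 \in Y(bx_1y)$. Thus $(x_1,y_1)$ lies in $S(x_1,y)$ and is big, a contradiction. If $S(x,y)$ contains $y_1$, the same argument applies to $(x,y_1)$ and the walk of $by_1$.
\end{proof}

\subsection{Global Optimality}

We now have all ingredients for the first main result.

\begin{theorem}[Angle Vector Optimality for All Orders]
\label{thm:angles}
Let $A \subseteq \Rspace^2$ be a generic set of $n$ points, let $1 \leq k \leq n-1$, and let $P_1, \ldots, P_k$ be a tower. Let $T$ be the set of bases of its triangles, and $D$ the set of triangles with fewer than $k$ points of $A$ inside their circumcircles. Then $T = D$ or $\Vector{T} \prec \Vector{D}$.
\end{theorem}
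\begin{proof}
We show that for every admissible $\alpha$, statement $H(\alpha)$ holds and every triangle of $D$ with an angle equal to $\alpha$ belongs to $T$. This suffices. Indeed, if $T \neq D$, the smallest angle $\alpha$ of any triangle in their symmetric difference is admissible. The two vectors then have the same entries smaller than $\alpha$, and $\Vector{T}$ has more entries equal to $\alpha$.

We use induction over the finitely many angles spanned by $A$, so we may assume $H(\beta)$ for all $\beta < \alpha$. Let $abc \in D$ with $\measuredangle bac = \alpha$ and $a \in U$. We compare the Delaunay walk of $bc$ with the walk of $bc$ in the tower. Call a state $Z$ of the Delaunay walk \emph{shared} if $Z+b$ and $Z+c$ belong to $\V$. Every state common to both walks is shared.

\smallskip\noindent
\textsc{Step 1:} \emph{if $Z$ is shared, then in the tower, the points of $Z \cap U$ enter before the points of $U \setminus Z$.}
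Otherwise, some state $S$ of the tower contains a point $x \in U \setminus Z$ but misses a point $w \in Z \cap U$. The point $w$ is not inside $bcx$, by Lemma~\ref{lem:separation} for $S+b+c$. The point $x$ is not inside $bcw$, because $Z$ is cut out by a disk through $b$ and $c$. So $cx$ crosses $bw$, or $bx$ crosses $cw$. In the first case $S+c$ and $Z+b$ are not separated, and in the second case $S+b$ and $Z+c$ are not.

\smallskip\noindent
\textsc{Step 2:} \emph{a Delaunay state $Z$ of size $k$ that contains $a$ is shared if the next step removes a point, $d$.}
Here $\In{bcd} = Z-d$ has size $k-1$ and contains $a$, so $bdca$ is a convex quadrangle. Therefore
\[
\measuredangle dbc < \measuredangle dac < \alpha
\qquad \text{and} \qquad
\measuredangle dcb < \measuredangle dab < \alpha .
\]
Statement $H$ for the angles of $bcd$ at $b$ and at $c$ gives $Z+b \in \V$ and $Z+c \in \V$.

\smallskip\noindent
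\textsc{Step 3:} \emph{$H(\alpha)$ holds.}
Assume $\#\In{abc} = k-1$. We must show that the state $Z = \In{abc}+a$ is shared. This is clear if it is the last state, and it follows from Step~2 if the next step removes a point. So assume that the next Delaunay step adds a point, $x_2$. Let $x_1$ be the first point of $U \setminus Z$ to enter in the tower, and let $S$ be the state of the tower just before that.

We claim $bx_1c \notin T$. Otherwise, $bx_1c \in D$ because $\measuredangle bx_1c < \alpha$. So the Delaunay walk, which has size $k+1$ after adding $x_2$, drops to size at most $k-1$ before adding $x_1$. In between, it removes a point from a state of size $k$ that contains $a$ and $x_2$ but not $x_1$. By Steps~2 and~1, $x_2$ enters before $x_1$ in the tower, contrary to the choice of $x_1$.

Hence $\#S \geq k$, and $S \cap U \subseteq Z$ by the choice of $x_1$. If $S$ contained a point of $L \setminus Z$, then the state $S+x_1$ would be a barrier that contradicts Lemma~\ref{lem:across} for $x_0 = a$. So $S \subseteq Z$, which implies $S = Z$. Thus $Z$ is shared.

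\smallskip\noindent
\textsc{Step 4:} \emph{$abc \in T$.}
Let $Z$ be the first Delaunay state of size $k$ that contains $a$, or $Z = U$ if there is none. In the first case, $Z$ is reached by adding $a$ or a later point, whose angle over $bc$ is at most $\alpha$. So $Z$ is shared in both cases, by Step~3 and induction.

Let $S$ be the state of the tower right after $a$ enters. If $abc \notin T$, then $\#S \geq k+1$. By Step~1, $S \cap U \subseteq Z$. Let $x_0$ be the last point of $S \cap U$ to enter in the Delaunay walk. It enters no earlier than $a$ and no later than the state $Z$ is reached, so $\measuredangle bx_0c \leq \alpha$ and $bx_0c \in D$. The set $\In{bx_0c}$ has at most $k-1$ points and contains $(S \cap U) - x_0$, so it misses a point of $S \cap L$. Then $S$ is a barrier that contradicts Lemma~\ref{lem:across}. Hence $abc \in T$.
\end{proof}

\subsection{Corollary for the Upper Levels}

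A full tower uses every triangle spanned by $A$ exactly once. Passing to the complements of $T$ and $D$ therefore reverses the inequality.

\begin{corollary}[Angle Vector Minimality]
\label{cor:min}
Among all full towers, the Delaunay tower lexicographically minimizes the sorted angle vector of the white triangles on the levels above $k$. Equality holds only if these triangles have the same bases as in the Delaunay tower.
\end{corollary}

Let $A$ be in convex position. Replacing each label by its complement reverses a full tower, so by Lemma~\ref{lem:extension}, every triangulation of $A$ occurs as the set of bases on the last level of some full tower. For $k = n-3$, the corollary is thus Eppstein's theorem \cite{Epp92}.

This also shows that Theorem~\ref{thm:angles} needs the lower levels. For every $k \geq 3$ and $k+1$ points in convex position, $\Del{k}{A}$ taken alone has the smallest rather than the largest angle vector on its level.

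\section{Uniqueness of the Local Angle Property}
\label{sec:5}

In this section, we prove Property II. No aging is involved: $P$ is an arbitrary level-$k$ hypertriangulation of $A$ with the local angle property, and $B \subseteq A$ is the union of its vertex labels.

\subsection{Circles and Cores}

By the \emph{circle} and the \emph{center} of a triangle of $P$ we mean the circumcircle and the circumcenter of its base. The \emph{power} of a point $p$ with respect to a circle with center $o$ and radius $r$ is $\|p-o\|^2 - r^2$.

\begin{lemma}[Rising Centers]
\label{lem:rising}
Let $S+b$ and $S+c$ span an interior edge of $P$. Then the center of the triangle above the edge is higher than the center of the triangle below it. Passing from the lower to the upper triangle thus increases the power of every point in $L$ and decreases the power of every point in $U$.
\end{lemma}
\begin{proof}
Let $\theta$ be the angle of a base opposite $bc$. Its center has height $\frac12 \|b-c\| \cot\theta$ over the line if the third vertex is in $U$, and the negative of this if it is in $L$. By Lemma~\ref{lem:sides}, the third vertex is in $U$ for a white triangle above and a black triangle below the edge, and in $L$ otherwise. So \textsc{(ww)}, \textsc{(bb)}, and \textsc{(bw)} each state that the upper triangle has the higher center.
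\end{proof}

\begin{lemma}[Cores Lie Inside]
\label{lem:inside}
The core of every triangle of $P$ lies inside its circle.
\end{lemma}
\begin{proof}
Fix a point $p$ that occurs in a core. Among the triangles whose cores contain $p$, let $t$ maximize the power of $p$. By genericity, this power is not zero. Suppose it is positive, so $p$ lies outside the base of $t$. Then $p$ has a positive as well as a negative barycentric coordinate with respect to the base. If $t$ is white, choose a side $bc$ of the base such that $p$ and the third vertex lie on the same side of its line. If $t$ is black, choose $bc$ such that they lie on opposite sides. Draw the picture with $p \in L$.

In both cases, $t$ lies below its edge with endpoints $S+b$ and $S+c$. Since $p \in S \cap L$, we have $S \neq U$, so there is a triangle $t'$ above this edge. The power of $p$ is larger for $t'$ than for $t$. In particular, $p$ is not a vertex of the base of $t'$, so it belongs to the core of $t'$. This contradicts the choice of $t$.
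\end{proof}

For the converse, we use the dual of $P$. Lift each vertex $I$ to height $\sum_{a \in I} \|a\|^2$. The resulting piecewise linear function has gradient $2o$ on a triangle with center $o$. By Lemma~\ref{lem:rising}, it is strictly convex across every interior edge, so the lifted triangles are the lower facets of a convex polytope. The \emph{cell} of $I$ consists of the points $z$ at which $I$ minimizes $\sum_{a \in I} \|z-a\|^2$ among the vertices of $P$. By the usual duality, the cells form a tessellation of $\Rspace^2$ dual to $P$, whose vertices are the centers of the triangles.

If $S+b$ and $S+c$ span an edge of $P$, their cells lie on the sides of $b$ and of $c$ of the bisector of $b$ and $c$. They share the segment between the centers of the two incident triangles. For a boundary edge, say with $S = U$, they share the upward half-line from the one center.

\begin{lemma}[Inside Points Lie in Cores]
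\label{lem:converse}
If $p \in B$ lies inside the circle of a triangle of $P$, then $p$ belongs to its core.
\end{lemma}
\begin{proof}
For $z$ in the cell of $I$, put $\rho(z) = \max_{a \in I} \|z-a\|$. Let $z$ be common to the cells of $S+b$ and $S+c$, and consider the closed disk centered at $z$ with $b$ and $c$ on its boundary. By Lemma~\ref{lem:inside}, it contains $S$ if $z$ is a center. Since the power of a point is affine in $z$, it also contains $S$ if $z$ lies between two centers. On an upward half-line, it contains $S$ because $S=U$. So both cells give $\rho(z) = \|z-b\| = \|z-c\|$. Hence $\rho$ is well defined and continuous. It is $1$-Lipschitz on every cell and therefore on $\Rspace^2$.

Suppose $p$ lies inside the circle of a triangle $t$ with center $o$ but is not in its core. Then $\|o-p\| < \rho(o)$, and $p$ is in none of the three labels of $t$. For small $\varepsilon > 0$, choose $z_0$ in a cell whose label contains $p$, $z_1$ within distance $\varepsilon$ of $p$, and $z_2$ within distance $\varepsilon$ of $o$. Choose them generically, so that the path $z_0z_1z_2$ crosses only edges of the tessellation, and does so transversally.

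At some point $z$ of the path, $p$ is replaced in the label by another point, $q$. There the path crosses the bisector of $p$ and $q$ from the side of $p$ to the side of $q$, and $\rho(z) = \|z-p\|$. This cannot happen on $z_0z_1$, because $z_1$ is on the side of $p$. So $z$ lies on $z_1z_2$, and
\[
\rho(o) \leq \rho(z) + \|z-z_2\| + \varepsilon
\leq \|z_1-z\| + \|z-z_2\| + 2\varepsilon
\leq \|o-p\| + 4\varepsilon .
\]
This is a contradiction for small $\varepsilon$.
\end{proof}

\subsection{Level-$k$ Hypertriangulations}

A \emph{$k$-set} is a set of $k$ points of $A$ that a line separates from the others. The $k$-sets are the labels of the vertices of $\conv A^{(k)}$. Write $A_k \subseteq A$ for their union.

\begin{theorem}[Local Angle Property on All Levels]
\label{thm:lap}
Let $A \subseteq \Rspace^2$ be a generic set of $n$ points, and let $1 \leq k \leq n-1$. A level-$k$ hypertriangulation of $A$ has the local angle property iff it is $\Del{k}{B}$ for a set $B$ with $A_k \subseteq B \subseteq A$. In this case, it has exactly $(4k-2)(n-\#B)$ fewer triangles than $\Del{k}{A}$.
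\end{theorem}
\begin{proof}
If $A_k \subseteq B \subseteq A$, then $\conv B^{(k)} = \conv A^{(k)}$. So $\Del{k}{B}$ is a level-$k$ hypertriangulation of $A$, and it has the local angle property by Proposition~\ref{prop:known}~(1).

Conversely, let $P$ have this property, and let $B$ be the union of its labels, which contains $A_k$. By Lemmas~\ref{lem:inside} and~\ref{lem:converse}, a triangle of $P$ with base $t$ has core $\In{t} \cap B$, so it belongs to $\Del{k}{B}$. Both triangulate the same polygon, so $P = \Del{k}{B}$.

It remains to count. In every generic direction, the $k$ highest points of $A$ belong to $B$. So $A$ and $B$ have the same $i$-sets for all $i \leq k$, and the same numbers $h_1, \ldots, h_k$. By Proposition~\ref{prop:known}~(2), $\Del{k}{B}$ has $(2k-1)(n-\#B)$ fewer vertices than $\Del{k}{A}$. A triangulation with $v$ vertices, of which $h_k$ are on the boundary, has $2v-h_k-2$ triangles. The claimed difference follows.
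\end{proof}

\begin{corollary}[Local Angle Conjecture]
\label{cor:conjecture}
Among the level-$k$ hypertriangulations of $A$ with the local angle property, $\Del{k}{A}$ is the only one with the maximum number of triangles.
\end{corollary}

For points in convex position, $A_k = A$, so the local angle property alone characterizes $\Del{k}{A}$. The uniqueness statement of \cite{EGS25} for level $2$ also extends. Call a hypertriangulation \emph{maximal} if no other hypertriangulation subdivides it.

\begin{corollary}[Maximal Hypertriangulations]
A maximal level-$k$ hypertriangulation of $A$ with the local angle property is $\Del{k}{A}$.
\end{corollary}
\begin{proof}
Call it $P$, and suppose that some $p \in A$ occurs in no label. Let $t$ be a triangle of $P$ that minimizes the power of $p$. If $t$ is black, choose a side $bc$ of its base such that $p$ and the third vertex lie on the same side of its line. If $t$ is white and $p$ is outside its base, choose $bc$ such that they lie on opposite sides. Drawing $p \in U$, the triangle $t$ lies below its edge with endpoints $S+b$ and $S+c$, and $S \neq U$ because $p \notin S$. By Lemma~\ref{lem:rising}, the power of $p$ is smaller for the triangle above this edge, a contradiction.

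So $t$ is white, with some core $Y$, and $p$ is inside its base. The vertex $Y+p$ then subdivides $t$ into three white triangles, which contradicts maximality. Hence $B = A$, and $P = \Del{k}{A}$ by the proof of Theorem~\ref{thm:lap}.
\end{proof}

\section{Concluding Remarks}
\label{sec:6}

We close with the questions from \cite{EGS25} that the present results leave open.

\medskip\noindent\textbf{Other functionals.}
The proof of Theorem~\ref{thm:angles} is specific to angles. It does, however, identify the triangles on the first $k$ levels as a natural setting for other optimality properties.
\begin{question}
Let a real function on triangles be such that its sum over a triangulation does not increase under any of Lawson's flips. Does the Delaunay tower minimize its sum over the white triangles on the first $k$ levels, for every $k$?
\end{question}

\medskip\noindent\textbf{Flips.}
The proof of Lemma~\ref{lem:extension} connects any two full towers by flips, but these flips need not improve the angle vector. The examples in \cite[Section~6]{EGS25} show that greedy flipping can get stuck already on level $2$. Whether some richer local operation always makes progress remains open.

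\medskip\noindent\textbf{Maximal hypertriangulations.}
Completeness of the first level cannot be dropped from Theorem~\ref{thm:angles}; see the nine-point example in \cite[Section~4.4]{EGS25}. We have not addressed which maximal hypertriangulation has the best angle vector, nor the conjecture in \cite{EGS25} that all maximal level-$k$ hypertriangulations have the same number of triangles.

\end{document}
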